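\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\title{Universality and Efficient Reduction of Divisors on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{abstract}
We prove that every tropical polytope is the complete linear system of a divisor on a trivalent metric graph, and we determine the cost of reducing divisors. Luo's metric version of Dhar's algorithm has worst case running time $2^{\Theta(m)}$ on graphs with $m$ edges, which settles a problem of Baker and Shokrieh. Computing reduced divisors is polynomial time equivalent to solving mean payoff games. Combined with recent algorithms for these games, this yields a reduction algorithm whose running time is polynomial and independent of the edge lengths, which may be arbitrary real numbers. We also construct greedy reductions of polynomial length.
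\end{abstract}

\maketitle

\section{Introduction}

The Riemann-Roch theory of Baker and Norine \cite{BN} was carried from graphs to metric graphs in \cite{GK, MZ, HKN}. Its basic objects are the complete linear systems $|D|$, which Haase, Musiker, and Yu \cite{HMY} showed to be finitely generated tropically convex sets. Its basic tool is the $q$-reduced divisor. This is a canonical representative of a divisor class, and it tells us in particular whether $|D|$ is empty. On a finite graph it can be computed in polynomial time \cite{BS}. One can apply this to a metric graph by subdividing the edges, but only when all lengths are commensurable, and the cost is then exponential in the number of digits.

Luo \cite{Luo} proved that a metric version of Dhar's burning algorithm \cite{Dhar} reaches the reduced divisor in finitely many iterations. Backman \cite{Backman} gave a second proof, and showed that a greedy reduction, in which the firings are chosen freely, may be infinite, with worst case ordinal running time $\omega^{\Theta(\deg D)}$. Neither paper bounds the number of iterations of Dhar's algorithm, and Baker and Shokrieh \cite[Appendix A]{BS} left its running time as an open problem. As Backman and Huynh \cite{BH} explain, greedy reduction is closely related to the Ford-Fulkerson algorithm. For network flows, the answer to nontermination is the theorem of Edmonds and Karp \cite{EK}: a good choice of augmentations finishes in polynomially many steps, whatever the capacities. In this paper we ask whether reduction can be made efficient in the same sense.

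Our starting point is a universality theorem. Every tropical polytope is isomorphic to a complete linear system on a trivalent metric graph, whose size is linear in the size of a system of inequalities for the polytope (Theorem \ref{universal}). We draw two conclusions. First, the worst case running time of Dhar's algorithm is $2^{\Theta(m)}$, where $m$ is the number of edges (Theorem \ref{dhar}). Second, computing reduced divisors, or just deciding whether $|D|$ is empty, is polynomial time equivalent to solving mean payoff games (Theorem \ref{equivalence}). Polynomial time algorithms for these games have appeared very recently. We use them to compute reduced divisors with polynomially many additions, subtractions, and comparisons of lengths (Theorem \ref{algorithm}). Finally, a divisor with $d$ chips on a graph with $n$ vertices has a greedy reduction with at most $(d+1)nm$ firings, and one can be found in polynomial time (Theorem \ref{greedy}). This is the analogue of the Edmonds-Karp theorem. The recent results on games are used only for Theorem \ref{algorithm} and for the running time in Theorem \ref{greedy}.

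The equivalence of mean payoff games with tropical linear inequalities and equations is due to \cite{MSS, BNR, AGG, GP}. The closest result on metric graphs is that of Amini, Gaubert, and Gierczak \cite{AGGi}, who show that testing the tropical independence of a given list of rational functions is equivalent to solving stochastic games. There the functions are part of the input, while here the input is a single divisor and we must control its whole linear system. Our construction uses the incidence graph of a system of equations, in the spirit of Cartwright's matroid divisors \cite{Cartwright}.

\section{Metric Chip-Firing in Coordinates}

Let $\Gamma$ be the metric graph obtained from a connected multigraph $G=(V,E)$, with $n$ vertices and $m$ edges, by giving each edge $e$ a length $\ell_e>0$. Fix $q\in V$. A {\it divisor} $D$ is a finite integer combination of points of $\Gamma$, and $D(p)$ is the number of {\it chips} at $p$. We write $D(e)$ for the number of chips in the interior of $e$. A {\it rational function} $f$ is a continuous piecewise affine function with integer slopes, and $\dv(f)$ is the divisor whose value at $p$ is the sum of the outgoing slopes of $f$ at $p$. The divisors $D+\dv(f)$ are said to be {\it equivalent} to $D$. The set
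$$R(D)=\{f : D+\dv(f)\geq 0\}$$
is closed under taking maxima and adding constants. Its quotient by the constants is the {\it complete linear system} $|D|$.

Suppose that $D$ is nonnegative away from $q$, and let $A\subset\Gamma\setminus\{q\}$ be a nonempty closed set with finitely many components. To {\it fire} $A$ by a length $\epsilon$ is to push one chip a distance $\epsilon$ along each direction leaving $A$. The firing is {\it legal} if the result is nonnegative away from $q$, and {\it maximal} if it stops at the first moment when a moving chip arrives at a vertex. It is {\it basic} if $A$ and its complement are connected. Following \cite{Backman}, a {\it greedy reduction} is a sequence of maximal legal basic firings. The divisor $D$ is {\it $q$-reduced} if it admits no legal firing. Every divisor is equivalent to a unique $q$-reduced divisor, which is effective if and only if $|D|\neq\emptyset$ \cite{HKN, MZ}.

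In {\it Dhar's algorithm} a fire spreads from $q$, and it burns a point $p$ once it has reached $p$ from more than $D(p)$ directions. If all of $\Gamma$ burns then $D$ is $q$-reduced. Otherwise each component of the unburnt set can be fired legally. In \cite{Luo} each component is fired by its own maximal length, and in \cite{Backman} the whole unburnt set is fired by one length. To cover both versions, we allow an {\it iteration} to fire any of the components, each by at most its maximal length, provided that at least one of these firings is maximal.

We now describe the divisors equivalent to an arbitrary $D$ by vectors $x\in\R^V$. Identify an oriented edge $e=(v,w)$ with $[0,\ell_e]$ so that $v=0$, and let $\bar e$ be its reverse. Put
$$\alpha_e=\sum_{0<p<\ell_e}D(p)(\ell_e-p),\qquad \tau_e(x)=\frac{x_w-x_v+\alpha_e}{\ell_e},$$
$$c_v(x)=D(v)+\sum_{e=(v,w)}\fl{\tau_e(x)},$$
where the last sum runs over the oriented edges leaving $v$. Note that $\tau_e+\tau_{\bar e}=D(e)$. We call an edge {\it empty} for a divisor if the divisor vanishes on its interior. We call a divisor {\it tidy} if its restriction to the interior of each edge is zero or a single chip.

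\begin{lemma}\label{coordinates}
Let $x\in\R^V$.
\begin{enumerate}
\item[(a)] There is a unique rational function $f_x$ extending $x$ such that $D_x=D+\dv(f_x)$ is tidy. We have $D_x(v)=c_v(x)$, and $e$ is empty for $D_x$ if and only if $\tau_e(x)\in\Z$.
\item[(b)] Suppose that $f$ extends $x$ and that $F=D+\dv(f)$ is effective. Then $D_x$ is effective, and $F(e)\leq D_x(e)+c_v(x)+c_w(x)$ for each edge $e=(v,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be any extension of $x$, let $F=D+\dv(f)$, and let $f'_e$ be the initial slope of $f$ on $e$. Integrating along $e$ gives
$$\tau_e(x)=f'_e+\sum_{0<p<\ell_e}F(p)\frac{\ell_e-p}{\ell_e},\qquad F(e)=D(e)-f'_e-f'_{\bar e}.$$
Conversely, an integer $f'_e$ and a divisor on the interior of $e$ satisfying the first equation determine an extension of $x$ to $e$. The sum is zero for an empty edge, and a single chip gives each value in $(0,1)$ from exactly one position. So there is one tidy choice, and it has $f'_e=\fl{\tau_e(x)}$. This proves (a).

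In (b), the first equation shows that the integers $g_e=\fl{\tau_e(x)}-f'_e$ are nonnegative. Their sum over the edges leaving $v$ is $c_v(x)-F(v)$, so $0\leq g_e\leq c_v(x)$. The second equation gives $F(e)=D_x(e)+g_e+g_{\bar e}$.
\end{proof}

Let
$$L=\{x\in\R^V : x_q=0 \text{ and } c_v(x)\geq0 \text{ for all } v\neq q\}.$$
We say that a nonempty set $S\subset V\setminus\{q\}$ is {\it legal at} $x\in L$ if $x+\epsilon\one_S\in L$ for all small $\epsilon>0$. Equivalently, each $v\in S$ has at least as many chips in $D_x$ as it has empty edges to $V\setminus S$. Passing from $D_x$ to $D_{x+\epsilon\one_S}$ is a firing. The set fired consists of the induced subgraph $G[S]$ together with, on each nonempty edge leaving $S$, the segment from $S$ to the chip. This firing is basic if $G[S]$ and $G[V\setminus S]$ are connected, and maximal if $\epsilon$ is the least positive number for which an edge leaving $S$ is empty. Since the fire cannot enter a legal set, the unburnt set of $D_x$ is the closed set associated in this way to the largest legal set.

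The next lemma is a form of the standard extremal property of reduced divisors; compare \cite{MZ, BS}.

\begin{lemma}\label{greatest}
Let $x,y\in L$, and let $S\subset V\setminus\{q\}$ be a nonempty set on which $y-x$ is constant and strictly larger than at every neighbor of $S$ outside $S$. Then $S$ is legal at $x$. Consequently $L$ has a greatest element $x^*$. It is the only element of $L$ at which no set is legal, and $D_{x^*}$ is $q$-reduced. The empty edges of $D_{x^*}$ contain a spanning tree.
\end{lemma}

\begin{proof}
Let $\epsilon$ be small and $e=(v,w)$. If $v\in S$ then $\tau_e(x+\epsilon\one_S)\geq\tau_e(y)$, and if $v\notin S$ then $\tau_e(x+\epsilon\one_S)\geq\tau_e(x)$. Hence $S$ is legal. In particular, if $y\not\leq x$ then the set where $y-x$ is largest is legal at $x$. So an element of $L$ with no legal set is the greatest element.

The $q$-reduced divisor is tidy, because the segment between two chips inside an edge can be fired. It is therefore $D_{x^*}$ for some $x^*\in L$ with no legal set. A component of the subgraph of empty edges which did not contain $q$ would be legal, so this subgraph is connected.
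\end{proof}

\section{Universality of Linear Systems}

A {\it max-system} is a finite list of inequalities of the form
$$y_i\leq\max(y_{j_1}+a_1,\dots,y_{j_k}+a_k),\qquad k\geq1,$$
in variables $y_1,\dots,y_N$, with real constants. Its {\it size} is the number of variables plus the number of terms. We call it {\it bounded} if, for some $\beta$, it includes $y_1\leq y_i+\beta$ and $y_i\leq y_1+\beta$ for all $i$.

A {\it tropical polytope} \cite{DS} is the set $P\subset \R^N$ of all combinations $\max_j(\mu_j+a^j)$, with $\mu_j\in\R$, of finitely many vectors $a^j\in\R^N$. It is usually viewed modulo constants. A vector $y$ lies in $P$ if and only if $y_i\leq\max_j\min_k(y_k-a^j_k+a^j_i)$ for every $i$. Distributing the maximum over the minima turns these conditions into a max-system, and the differences $y_i-y_1$ are bounded on $P$. Thus every tropical polytope is the solution set of a bounded max-system.

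\begin{theorem}\label{universal}
Let $P\subset\R^N$ be the solution set, possibly empty, of a bounded max-system of size $\sigma$. There is a connected trivalent graph $H$ with $O(\sigma)$ edges and the following property. If $\Gamma$ is any trivalent metric graph containing a subdivision of $H$, and $\lambda>0$ is sufficiently small, then there are a divisor $D$ and vertices $v_1,\dots,v_N$ of $\Gamma$ such that
$$f\longmapsto \lambda^{-1}\bigl(f(v_1),\dots,f(v_N)\bigr)$$
is a bijection from $R(D)$ to $P$. In particular, every tropical polytope is isomorphic to a complete linear system on a trivalent metric graph.
\end{theorem}

\begin{proof}
The idea is that a trivalent vertex which owes two chips can be brought out of debt only if two of the three chips approaching it arrive at the same time. This is a tropical linear equation.

{\it The equations.} For three terms $X,Y,Z$ of the form $y_i+a$, let $[X,Y,Z]$ be the condition that at least two of the three entries attain their maximum. Then $[X,Y,Y]$ says that $X\leq Y$; a similar duplication of terms is used in \cite{GP}. The conditions $[Z,X,Y]$, $[X,Z,Z]$, and $[Y,Z,Z]$ together say that $Z=\max(X,Y)$. Both statements remain true when the variables may equal $-\infty$.

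Introduce a new variable for each partial maximum on the right side of each inequality. This rewrites the max-system as $O(\sigma)$ equations $[X,Y,Z]$. We also include $[y_i,y_i,y_i]$ for every variable, so that each occurs at least three times. The solutions of these equations are the solutions of the max-system, extended by setting each new variable equal to the maximum which it names. Since the max-system is bounded, we have the following.
\begin{equation}\label{finite}
\text{A solution over $\R\cup\{-\infty\}$ with one finite coordinate is finite.}
\end{equation}
Let $K$ be one more than three times the largest absolute value of a constant in the max-system. Any two coordinates of a real solution differ by less than $K$.

{\it The graph.} For a variable with $k$ occurrences take a path with $k-2$ vertices. For each equation take a vertex $s$, and join it by three edges to the paths of the variables in its three terms. We attach these edges so that all degrees are three. This defines $H$, which is connected because the max-system is bounded.

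Now let $G$ be the trivalent graph underlying $\Gamma$. We call the three edges of $G$ at an equation vertex $s$ its {\it legs}. They correspond to the terms of the equation. Deleting the equation vertices from the subdivision of $H$ leaves one tree $T_i$ for each variable $y_i$. Since $G$ is connected and every leg ends in one of these trees, we can enlarge them, keeping them disjoint, until they cover all vertices other than the equation vertices. Choose $v_i\in T_i$. We call an edge {\it spare} if it is not a leg and lies in no $T_i$.

{\it The divisor.} Put $\eta=2K\lambda$, and take $\lambda$ so small that $2n\eta<\ell_e$ for all $e$. The divisor $D$ has $-2$ chips at each equation vertex, and one chip at the midpoint of each spare edge. On the leg $e$ at $s$ which corresponds to a term $y_i+a$, it has one chip at distance $p_e=\lambda(K-a)$ from $s$. Thus $0<p_e<\eta$, and for a leg $e=(s,u)$ we have
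\begin{equation}\label{leg}
\tau_e(x)=1-\frac{x_s-(x_u-p_e)}{\ell_e},\qquad \tau_{\bar e}(x)=\frac{x_s-(x_u-p_e)}{\ell_e}.
\end{equation}
We claim that $D_x$ is effective if and only if there is a real solution $y$ of the equations with
\begin{equation}\label{shape}
x=\lambda y_i \text{ on each } T_i,\qquad x_s=\max_{e=(s,u)}(x_u-p_e) \text{ at each equation vertex } s.
\end{equation}

Suppose that (\ref{shape}) holds. Then $\tau_e(x)=0$ on the edges of the trees and $0<\tau_e(x)<1$ on the spare edges. The numerator in (\ref{leg}) lies in $[0,3K\lambda)\subset[0,\ell_e)$, and it vanishes exactly when the term of $e$ attains the maximum in its equation. Therefore $c_u(x)=0$ for $u\in T_i$, while $c_s(x)+2$ is the number of terms attaining the maximum. So $D_x$ is effective. Observe also that $c_s(x)\leq1$, with equality only if all three legs at $s$ are empty. Hence
\begin{equation}\label{one}
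D_x(e)+c_v(x)+c_w(x)\leq1\quad\text{for every edge } e=(v,w).
\end{equation}

Conversely, suppose that $D_x$ is effective. List the vertices in decreasing order of $x$. Let $A$ consist of those which come before the first gap larger than $\eta$, with $A=V$ if there is no such gap. For $u\in A$ and $w\in V$ we have $x_w-x_u<n\eta$.

Let $u\in A\cap T_i$. Each edge $e$ leaving $u$ has $\alpha_e\leq\ell_e/2$, so $\tau_e(x)<1$. Since $D(u)=0$ and $c_u(x)\geq0$, each such edge must have $\tau_e(x)\geq0$. For an edge $(u,w)$ of $T_i$ this says that $x_w\geq x_u$. Then $w\in A$, and by symmetry $x_w=x_u$. It follows that $T_i\subset A$ and that $x$ is constant on $T_i$. For a leg $e=(s,u)$ we obtain $x_s\geq x_u-p_e$, and so $s\in A$.

Next let $s\in A$ be an equation vertex. Each leg $e=(s,u)$ has $x_s\geq x_u-p_e$. We have just seen this when $u\in A$, and it holds strictly when $u\notin A$. Thus $\tau_e(x)\leq1$. Since $D(s)=-2$ and $c_s(x)\geq0$, at least two legs have $\tau_e(x)=1$, which means that $u\in A$ and $x_s=x_u-p_e$.

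In particular $A$ contains some $T_i$. Let $\lambda y_i$ be the value of $x$ on $T_i$ if $T_i\subset A$, and let $y_i=-\infty$ otherwise. The equation of a vertex $s\in A$ holds by the previous paragraph. The equation of a vertex $s\notin A$ holds because all of its terms are $-\infty$. By (\ref{finite}) every $y_i$ is finite, so $A=V$ and (\ref{shape}) holds. This proves the claim.

Finally, let $f\in R(D)$ and $x=f|_V$. By Lemma \ref{coordinates}(b) the divisor $D_x$ is effective. The same lemma and (\ref{one}) show that $D+\dv(f)$ is tidy, so $f=f_x$. Hence $R(D)$ consists precisely of the functions $f_x$ with $x$ as in (\ref{shape}), and these correspond bijectively to the points of $P$. After rescaling $\Gamma$ we may take $\lambda=1$, and then the bijection commutes with maxima and with the addition of constants.
\end{proof}

The theorem places no condition on the edge lengths, and only a mild one on the graph. Every trivalent graph of sufficiently large girth has a large complete minor \cite{Thomassen}, and therefore contains a subdivision of $H$.

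\section{Running Time Analysis of Dhar's Algorithm}

We begin with an upper bound which does not involve the edge lengths. The proof compares the successive layers of the fire lexicographically, much as in the analysis of the algorithm of Gurvich, Karzanov, and Khachiyan \cite{GKK} for mean payoff games.

\begin{lemma}\label{upper}
Let $D$ be nonnegative away from $q$, with $d$ chips away from $q$. Dhar's algorithm reduces $D$ in fewer than $(d+1)2^m$ iterations.
\end{lemma}

\begin{proof}
Let $F$ be the current divisor and put $B_0=\{q\}$. For $j\geq1$ and $v\notin B_{j-1}$, let $\rho_j(v)$ be the number of empty edges from $v$ to $B_{j-1}$, minus $F(v)$. Define
$$B_j=B_{j-1}\cup\{v:\rho_j(v)>0\},\qquad \delta_j=\sum_{v\notin B_{j-1}}\max(\rho_j(v),0).$$
The union of the $B_j$ is the set of burnt vertices. The sequence $\delta=(\delta_1,\delta_2,\dots)$ consists of positive integers followed by zeros. Its sum is at most $m$, since an edge is counted only for the end which burns later. There are $2^m$ such sequences.

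Consider one iteration, and use primes for the quantities after it. Say that a vertex is {\it hit} if a moving chip arrives there. Some vertex is hit, only burnt vertices are hit, and burnt vertices lose no chips. Suppose that $q$ is not hit, and let $k\geq1$ be least such that $B_k$ contains a vertex which is hit.

Let $j\leq k$, and assume that $B'_{j-1}=B_{j-1}$. A nonempty edge with an end $u\in B_{j-1}$ stays nonempty, because its chip nearest to $u$ either stands still or moves toward $u$ without arriving. An empty edge between burnt vertices stays empty. So for a burnt vertex $v\notin B_{j-1}$ we have $\rho'_j(v)\leq\rho_j(v)$, with equality exactly when $v$ is not hit. For an unburnt vertex $v$ we have $\rho_j(v)\leq0$, and also $\rho_j'(v)\leq0$. Indeed, if the component of $v$ is not fired then $\rho'_j(v)\leq\rho_j(v)$, and if it is fired then no empty edge joins $v$ to $B_{j-1}$ afterwards.

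By induction, $B'_j=B_j$ and $\delta'_j=\delta_j$ for $j<k$, while $\delta'_k<\delta_k$. Thus $\delta$ decreases lexicographically, and there are at most $2^m-1$ consecutive iterations in which $q$ is not hit. There are at most $d$ iterations in which it is hit.
\end{proof}

For the lower bound we apply Theorem \ref{universal} to inequalities which fold an interval in half $k$ times, a familiar source of exponentially long paths.

\begin{lemma}\label{lower}
For every $k\geq1$ there is a trivalent graph $H_k$ with $O(k)$ edges and the following property. On any trivalent metric graph with $m$ edges containing a subdivision of $H_k$, there are a vertex $q$ and an effective divisor of degree at most $m$ for which Dhar's algorithm takes at least $2^k$ iterations.
\end{lemma}

\begin{proof}
Take variables $a_0,\dots,a_k,b_0,\dots,b_k$ and, for $1\leq i\leq k$, the inequalities
$$a_i\leq\max(a_{i-1},\,b_{i-1}+2^{k-i}),\qquad b_i\leq a_{i-1},\qquad b_i\leq b_{i-1}+2^{k-i}.$$
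Make this system bounded with $\beta=2^{k+1}$. Let $H_k$ and $D$ be given by the proof of Theorem \ref{universal}, so that $\deg D\leq m$. Rescaling the metric does not affect the algorithm, so assume $\lambda=1$. Let $q$ and $p$ be the vertices representing $b_0$ and $a_0$.

For $0\leq t\leq2^k$ put $a_0(t)=t$, $b_0(t)=0$, and
$$a_i(t)=\max\bigl(a_{i-1}(t),\,b_{i-1}(t)+2^{k-i}\bigr),\qquad b_i(t)=\min\bigl(a_{i-1}(t),\,b_{i-1}(t)+2^{k-i}\bigr).$$
These numbers lie in $[0,\beta]$, so they form a solution. It is clearly the greatest solution with $a_0\leq t$ and $b_0=0$. Let $z(t)\in L$ correspond to it under (\ref{shape}). This correspondence preserves order, so
\begin{equation}\label{top}
x\leq z(t)\quad\text{whenever $D_x$ is effective, $x_q=0$, and $x_p\leq t$.}
\end{equation}

Each coordinate of $z(t)$ is built from $0$ and $t$ by taking maxima and minima and adding integers. It is therefore affine, with slope $0$ or $1$, on each interval $[j,j+1]$ with $j\in\Z$. Let $S_j$ be the set of vertices where this slope is $1$. We have
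$$a_i(t)-b_i(t)=|a_{i-1}(t)-b_{i-1}(t)-2^{k-i}|.$$
By induction $a_i-b_i$ takes values in $[0,2^{k-i}]$ and has slope $\pm1$ on each $[j,j+1]$. For $i=k$ these slopes must alternate. So $S_j$ contains exactly one of the two vertices representing $a_k$ and $b_k$, and $S_{j+1}$ contains only the other. In particular $S_j\not\subset S_{j+1}$.

Let $t\in[j,j+1)$ and let $S$ be legal at $z(t)$. Firing $S$ takes no chips from $q$, so (\ref{top}) applies to $z(t)+\epsilon\one_S$. It shows that $p\in S$, and that
$$z(t)+\epsilon\one_S\leq z(t+\epsilon)=z(t)+\epsilon\one_{S_j}.$$
Thus $S\subset S_j$. The set $S_j$ is itself legal, so it is the set of unburnt vertices. Each component of $G[S_j]$ is legal and hence contains $p$. The unburnt set is therefore connected, and all versions of the algorithm agree.

Start the algorithm at $D_{z(0)}$. An iteration beginning at $z(t)$, with $t\in[j,j+1)$, fires $S_j$ and so follows the path $z$. If $j+1<2^k$, it cannot continue beyond $z(j+1)$, since $S_j$ is not legal there. Hence an iteration begins at each of $z(0),z(1),\dots,z(2^k-1)$.
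\end{proof}

\begin{theorem}\label{dhar}
Over all metric graphs with at most $m$ edges and all effective divisors of degree at most $m$, the worst case number of iterations of Dhar's algorithm is $2^{\Theta(m)}$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{upper} with Lemma \ref{lower}, applied to any metric on $H_k$.
\end{proof}

\section{Reduction via Mean Payoff Games}

In a {\it mean payoff game}, two players move a token forever along the arcs of a finite directed graph with integer weights, and the owner of the current vertex chooses the next arc. To {\it solve} the game is to decide whether the first player can make the limiting average weight nonnegative. Throughout, integers and rational numbers are written in binary. We use two facts about these games.

\begin{enumerate}
\item[(A)] Solving mean payoff games is polynomial time equivalent to deciding whether a max-system with integer constants has a real solution \cite{MSS, BNR, AGG}. The latter is known as the max-atom problem.
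\item[(B)] Mean payoff games can be solved in deterministic polynomial time. This is the case without random positions of the main theorem in the recent preprint of Lu, Xiao, and Fang \cite{LXF}. See also \cite{Explicit}, and \cite{OpenAI} for an earlier quasipolynomial algorithm.
\end{enumerate}

We first express reduction in terms of max-systems. As in the algorithm of Baker and Shokrieh for finite graphs \cite{BS}, solving a linear system brings us close to the answer.

\begin{lemma}\label{integer}
Suppose that the lengths are integers and that $D$ is supported on $V$. Then $x^*$ can be computed in polynomial time, given an oracle for the solvability of max-systems with integer constants. Moreover $|\tau_e(x^*)|\leq\|D\|+4m$ for all $e$, where $\|D\|=\sum_p|D(p)|$.
\end{lemma}

\begin{proof}
Here $\alpha_e=0$, so for $e=(v,w)$ and $j\in\Z$ we have
\begin{equation}\label{floor}
\fl{\tau_e(x)}\geq j\iff x_v\leq x_w-j\ell_e.
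\end{equation}
It follows that $L$ is closed under rounding all coordinates up, and so $x^*$ is integral.

Compute the vector $y\in\mathbb{Q}^V$ with $y_q=0$ and $D(v)+\sum_{e=(v,w)}\tau_e(y)=0$ for all $v\neq q$. It exists and is unique because the reduced weighted Laplacian is invertible. Let $z=x^*-y$ and $\Delta_v=\sum_{e=(v,w)}\tau_e(z)$. For $v\neq q$ the set $\{v\}$ is not legal at $x^*$, so $0\leq c_v(x^*)<\deg(v)$, and therefore $0\leq\Delta_v\leq2\deg(v)$. Since $\sum_{v\in V}\Delta_v=0$, the sum of $\Delta$ over any set of vertices has absolute value at most $4m$. Now let $e=(v,w)$ have $z_w>z_v$. The sum of $\Delta$ over $\{u:z_u\leq z_v\}$ equals the sum of $\tau_{e'}(z)$ over the edges $e'$ leaving this set. These terms are positive, and one of them is $\tau_e(z)$. Hence
$$|\tau_e(x^*)-\tau_e(y)|\leq4m\quad\text{for all } e.$$
The same argument gives $|\tau_e(y)|\leq\|D\|$, which proves the last assertion.

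Put $k_e=\fl{\tau_e(y)}-4m$, so that $k_e\leq\fl{\tau_e(x^*)}\leq k_e+8m$, and put $\theta_v=-D(v)-\sum_{e=(v,w)}k_e$. For each $v\neq q$ consider the following conditions on $x$.
\begin{enumerate}
\item[(i)] We have $x_v\leq x_w-k_e\ell_e$ for every $e=(v,w)$.
\item[(ii)] Of the $8m\deg(v)$ terms $x_w-j\ell_e$, with $e=(v,w)$ and $k_e<j\leq k_e+8m$, at least $\theta_v$ are greater than or equal to $x_v$.
\end{enumerate}
When (i) holds, (\ref{floor}) shows that the number of terms counted in (ii) is the sum of $\min(8m,\fl{\tau_e(x)}-k_e)$ over the edges leaving $v$. So these conditions imply $c_v(x)\geq0$, and they hold for $x^*$. Thus $x^*$ is their greatest solution with $x_q=0$.

Let $t_1,\dots,t_h$ be the terms in (ii). The condition is vacuous if $\theta_v\leq0$, and $\theta_v\leq h$ because it has a solution. Introduce variables $\xi_{i,j}$ for $1\leq j\leq i\leq h$, subject to
$$\xi_{i,j}\leq\max(\xi_{i-1,j},\,t_i),\qquad \xi_{i,j}\leq\xi_{i-1,j-1}.$$
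Here we omit the term $\xi_{i-1,j}$ when $j=i$, and the second inequality when $j=1$. By induction on $i$, the greatest solution is the one in which $\xi_{i,j}$ is the $j$th largest of $t_1,\dots,t_i$. So we may replace (ii) by these inequalities and $x_v\leq\xi_{h,\theta_v}$.

We have produced a max-system of size $O(m^4)$. It remains solvable after we add $x_q\leq x_v-t$ if and only if $x^*_v\geq t$. Since $x_v^*$ is an integer within $4m\sum_e\ell_e$ of $y_v$, binary search finds it.
\end{proof}

\begin{theorem}\label{equivalence}
For metric graphs and divisors with rational lengths and positions, the following problems are equivalent under polynomial time Turing reductions.
\begin{enumerate}
\item[(a)] Solve a mean payoff game.
\item[(b)] Decide whether $|D|$ is empty.
\item[(c)] Compute the $q$-reduced divisor equivalent to $D$.
\end{enumerate}
This remains true if {\rm (b)} and {\rm (c)} are restricted to trivalent graphs with unit edge lengths, and {\rm (c)} is restricted to effective divisors of degree at most $3m$.
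\end{theorem}

\begin{proof}
Take a max-system in $N$ variables whose constants are integers of absolute value at most $W$. If two consecutive values in a solution differ by more than $W$, we may shrink the gap to $W$ without violating any inequality $y_i\leq y_j+a$ which held before. So making the system bounded, with $\beta=NW$, does not affect its solvability. The construction in Theorem \ref{universal}, with unit lengths on $H$ and $\lambda=1/(5nK)$, takes polynomial time. It gives a divisor with $|D|\neq\emptyset$ if and only if the system is solvable. By (A), this reduces (a) to (b).

For (b), solve the linear system $y_q=0$ and $D(v)+\sum_{e=(v,w)}\tau_e(y)=\deg(v)$ for $v\neq q$. Then $0\leq c_v(y)\leq\deg(v)$, so $D_y=F+jq$, where $j\in\Z$ and $F$ is effective of degree at most $3m$. Now $|D|\neq\emptyset$ if and only if the $q$-reduced divisor equivalent to $F$ has at least $-j$ chips at $q$. This reduces (b) to (c).

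For (c), subdivide $G$ at the support of $D$, clear denominators, and apply Lemma \ref{integer} and (A).
\end{proof}

Backman's infinite reductions come from running the Euclidean algorithm on incommensurable lengths. We avoid this by first replacing the lengths with integers which satisfy the same small linear inequalities. For the rest of the paper, an addition, subtraction, or comparison of real numbers counts as one step, and all other computation is counted in bit operations. Integer multiples of real numbers are formed by repeated doubling. The following lemma is due to Frank and Tardos. They state it for rational vectors, and we recall the proof to show that it works in this model.

\begin{lemma}[Frank and Tardos \cite{FT}]\label{rounding}
Given $w\in\R^m$ and an integer $M\geq2$, one can find, in time polynomial in $m$ and $\log M$, a vector $\tilde w\in\Z^m$ such that $b\cdot w$ and $b\cdot\tilde w$ have the same sign (positive, zero, or negative) for all $b\in\Z^m$ with $\|b\|_1\leq M$.
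\end{lemma}

\begin{proof}
If $w=0$ take $\tilde w=0$. Otherwise let $\mu=\|w\|_\infty$ and $Q=2^{m^2}(4M)^m$. By doubling, comparing, and subtracting, compute a rational vector $r$ with $\|r-w/\mu\|_\infty\leq1/(4MQ)$. Simultaneous Diophantine approximation \cite[Proposition 1.39]{LLL} gives, in polynomial time, an integer $1\leq h\leq Q$ and a vector $p\in\Z^m$ with $\|hr-p\|_\infty\leq1/(4M)$. Then $w'=hw-\mu p$ satisfies $\|w'\|_\infty\leq\mu/(2M)$. It vanishes wherever $w_i\in\{0,\pm\mu\}$, so its support is smaller than that of $w$. Also $b\cdot w$ has the sign of $b\cdot p$ if this is nonzero, and the sign of $b\cdot w'$ otherwise. Compute $\tilde w'$ recursively and take $\tilde w=(M\|\tilde w'\|_\infty+1)p+\tilde w'$. The recursion has depth at most $m$.
\end{proof}

\begin{theorem}\label{algorithm}
Let $D$ be any divisor on a metric graph with real edge lengths. The $q$-reduced divisor equivalent to $D$, and the vector $x^*$, can be computed in a number of steps bounded by a polynomial in $m$, the size of the support of $D$, and $\log(2+\|D\|)$.
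\end{theorem}

\begin{proof}
Subdivide $G$ so that $D$ is supported on $V$. Apply Lemma \ref{rounding} to the vector of lengths, with $M=n(\|D\|+4m+1)$, to obtain positive integer lengths $\tilde\ell$. By Lemma \ref{integer}, (A), and (B), we can compute the reduced divisor $\tilde D$ for these lengths in polynomial time. Let $\tilde\tau_e$ be the corresponding values of $\tau_e$.

By Lemma \ref{greatest} there is a spanning tree on which the $\tilde\tau_e$ are integers. Returning to the true lengths, define $x$ by $x_q=0$ and $x_w-x_v=\tilde\tau_e\ell_e$ for the edges $e=(v,w)$ of this tree. For any edge $e=(v,w)$ and $j\in\{\fl{\tilde\tau_e},\fl{\tilde\tau_e}+1\}$, the number $x_w-x_v-j\ell_e$ has the form $b\cdot\ell$ with $b\in\Z^m$. The bound in Lemma \ref{integer} gives $\|b\|_1\leq M$, so this number has the sign of $b\cdot\tilde\ell=(\tilde\tau_e-j)\tilde\ell_e$. Hence $\fl{\tau_e(x)}=\fl{\tilde\tau_e}$, and $\tau_e(x)$ is an integer exactly when $\tilde\tau_e$ is. It follows that $D_x$ and $\tilde D$ have the same values on $V$ and the same empty edges. Thus $x\in L$ and no set is legal at $x$, so $x=x^*$. The chip of $D_x$ on a nonempty edge $e=(v,w)$ lies at distance $x_w-x_v-\fl{\tilde\tau_e}\ell_e$ from $w$.
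\end{proof}

The vertex set of a loopless model is rank-determining \cite{Luo}. Theorem \ref{algorithm} therefore shows that, for each fixed $r$, one can decide in polynomial time whether a divisor on a metric graph has rank at least $r$.

\section{Short Greedy Reduction}

The algorithm above finds the reduced divisor without moving any chips. We now show that it can also be reached by a short greedy reduction. The difficulty is that a maximal firing cannot be stopped where we please, so we cannot simply fire the level sets of $x^*$ in turn.

\begin{theorem}\label{greedy}
Let $D$ be nonnegative away from $q$, with $d$ chips away from $q$. There is a greedy reduction of $D$ which reaches the $q$-reduced divisor after at most $(d+1)nm$ firings. It can be found in time polynomial in $m$ and $d$.
\end{theorem}

\begin{proof}
Suppose that some edge has two or more chips in its interior, and let $I$ be the smallest segment of the edge containing them. The complement of the component of $q$ in $\Gamma\setminus I$ admits a maximal legal basic firing. This firing decreases the number of chips in the interiors of edges. So after at most $d$ firings we may assume that $D$ is tidy. Then $0\in L$, $x^*\geq0$, and $0\leq\tau_e(0)<1$ for all $e$.

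For $x\in L$ define, summing over oriented edges,
$$\Phi(x)=\sum_e\max\bigl(0,\ \fl{\tau_e(x^*)}-\fl{\tau_e(x)}\bigr).$$
If $\Phi(x)=0$, then on each empty edge of $D_{x^*}$ we have $\tau_e(x^*)\leq\tau_e(x)$ for both orientations, and so $\tau_e(x^*)=\tau_e(x)$. These edges contain a spanning tree, so $x=x^*$.

We next check that $\Phi(0)\leq(d+1)m$. An edge $e=(v,w)$ contributes only if $x^*_w>x^*_v$. In that case, add the inequalities $c_u(x^*)\geq0$ over the set $S=\{u:x^*_u\geq x^*_w\}$, which does not contain $q$. The vertices of $S$ and the edges inside $S$ contribute at most $d$ in total. Each edge leaving $S$ contributes at most $0$, and $\bar e$ is such an edge. Hence $\tau_{\bar e}(x^*)\geq-d$ and $\tau_e(x^*)\leq d+1$, as required.

It now suffices to decrease $\Phi$ from any $x\neq x^*$ in $L$ by at most $n-1$ maximal legal basic firings, because $d+(n-1)(d+1)m\leq(d+1)nm$.

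{\it Choosing a target.} Let $r=x^*-x\geq0$, and for $t\geq0$ let $x^t=\max(x,x^*-t)$. For each $v$, the number $c_v(x^t)$ is at least $c_v(x)$ or at least $c_v(x^*)$, according to which term attains the maximum at $v$. So $x^t\in L$. As $t$ decreases from $\max r$ to $0$, each $\tau_e(x^t)$ moves monotonically from $\tau_e(x)$ to $\tau_e(x^*)$. Since $\Phi(x)>0$, there is a largest $t$ for which some edge $e_0=(v_0,w_0)$ has $\fl{\tau_{e_0}(x^t)}>\fl{\tau_{e_0}(x)}$. Fix this $t$ and $e_0$, and put $y=x^t$. Let $k_e$ be the value of $\fl{\tau_e(x^{t'})}$ for $t'$ slightly larger than $t$, and let
$$C=\{z\in\R^V: z_q=0\text{ and }\tau_e(z)\geq k_e\text{ for all oriented edges } e\}.$$
Then $C\subset L$. We have $x\in C$ by the choice of $t$, and $y\in C$ by continuity. Since $k_e+k_{\bar e}\geq D(e)-1$, we also have $\tau_e\leq k_e+1$ on $C$.

Monotonicity gives $k_e\geq\min(\fl{\tau_e(x)},\fl{\tau_e(x^*)})$. So for $z\in C$ no term of $\Phi(z)$ exceeds the corresponding term of $\Phi(x)$. If moreover $\tau_{e_0}(z)\geq\tau_{e_0}(y)$, then the term of $e_0$ is strictly smaller. Our goal is to reach such a point $z$.

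Let $W=\{u:r_u\leq t\}$, so that $q\in W$ and $y=x$ on $W$. Because $\tau_{e_0}(x^{t'})<\tau_{e_0}(x^t)$ for every $t'>t$, we have $v_0\in W$. The graph $G[W]$ is connected. Otherwise, take a component not containing $q$. The vertices of this component on which $r$ is smallest would form a legal set at $x^*$, by Lemma \ref{greatest}.

{\it Reaching the target.} Start with $z=x$. We will keep $z\in C$ and $z=y$ on $W$. Let $U$ be the set of vertices reachable from $w_0$ along oriented edges with $\tau_e(z)=k_e$.

Suppose that $U$ is disjoint from $W$. Let $S$ be the complement of the component of $G-U$ containing $W$. Then $G[S]$ and $G[V\setminus S]$ are connected. Every edge $e$ leaving $S$ goes from $U$ to its complement, and so $k_e<\tau_e(z)\leq k_e+1$. Firing $S$ lowers $\tau_e$ on these edges and on no others. We therefore remain in $C$ up to the moment when one of them reaches $k_e$, and this is the first positive time at which an edge leaving $S$ is empty. This is a maximal legal basic firing. It leaves $z$ unchanged on $W$, and it enlarges $U$.

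After at most $n-1$ such firings, $U$ contains a vertex $u\in W$. Along an edge with $\tau_e(z)=k_e\leq\tau_e(y)$ the function $y-z$ does not decrease. Hence $y_{w_0}-z_{w_0}\leq y_u-z_u=0$. Since $z_{v_0}=y_{v_0}$, we get $\tau_{e_0}(z)\geq\tau_{e_0}(y)$, and so $\Phi(z)<\Phi(x)$.

Theorem \ref{algorithm} supplies $x^*$, which does not depend on $D(q)$. The number $t$ is the largest value of $r_w-(\fl{\tau_e(x)}+1-\tau_e(x))\ell_e$ over the edges $e=(v,w)$ contributing to $\Phi(x)$. All remaining steps require only graph searches and additions, subtractions, and comparisons of lengths.
\end{proof}

We end with two questions. The rule in Theorem \ref{greedy} consults the reduced divisor in advance, whereas Edmonds and Karp need only a shortest path. Is there a comparably simple rule for choosing firings which finishes in polynomially many steps? By Theorem \ref{equivalence}, it would give a chip-firing proof that mean payoff games can be solved in polynomial time. Also, the graphs in Theorem \ref{universal} are generally not planar. Which tropical polytopes are complete linear systems on planar metric graphs?

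\end{document}
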